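# Quantum Equilibrium From Classical Fields: An Equivalence With Exponentially Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Werbos conjectured that a classical Boltzmann ensemble of fields, written as a mixture of coherent states, is exactly the quantum grand canonical ensemble. This paper determines how much of that is true for a weakly repulsive Bose field on any lattice of $M$ sites. Let $g$ be the on-site repulsion divided by the temperature. Suppose that the ratio of hopping to temperature is bounded, that $g$ is small, and that the chemical potential is below a small multiple of the temperature. Then an explicit classical ensemble with a real, quasi-local action reproduces the quantum state within trace distance $Me^{-c/g}$. No classical ensemble comes closer than $\min(1/2,\,Me^{-C/g})$. The constants do not depend on the size or shape of the lattice. Thus the equivalence is never exact, holds beyond all orders in $g$, and breaks down when $\log M$ is of order $1/g$.**

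## 1. Introduction

This paper asks how accurately a quantum field in thermal equilibrium can be represented by a random classical field. The central mathematical claim of Werbos [1, points 2c and 3c] is that the representation is exact. He assigns to each classical ensemble its Glauber–Sudarshan mixture of coherent states [2]. He then conjectures that the Boltzmann ensemble goes over into the normal-ordered grand canonical operator (his equation 22).

Three lines of later work bear on this. (1) Lewin, Nam and Rougerie [3], and Fröhlich, Knowles, Schlein and Sohinger [4], derived classical field ensembles as limits of Bose gases, at the level of partition functions and reduced density matrices. For the Bose–Hubbard model on a fixed graph, Ammari, Farhat and Petrat [5] expanded expectation values around that limit to every order. (2) Deuchert, Napiórkowski and Ruba [6] recently approximated the whole Gibbs state of the mean-field gas on the three-dimensional torus by a mixture of coherent states. In the condensed phase their trace-norm error is $O(N^{-1/48})$, where $N$ is the expected particle number. (3) Giorgetti, Carusotto and Castin [7] studied the imaginary-time equation for the Glauber–Sudarshan weight of the lattice gas. Its diffusion matrix is indefinite, and they obtained a positive approximation by dropping that term.

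For spin systems, Gibbs states are exactly separable at high temperature [8]. For interacting bosons, I know of no earlier classical ensemble whose trace-norm error is smaller than every power of the coupling.

This paper constructs one on the lattice, and proves that the order of the exponent in its error is optimal. In the scaling of [5], where the expansion parameter is $\varepsilon$, the error is $Me^{-c/\varepsilon^2}$. It holds for all bounded observables at once, and the lattice may grow exponentially. The continuum results of [3,4,6] are not special cases of this one.

Section 2 states the results point by point. Section 3 proves them in the same order.

## 2. Summary of the Corrected Equivalence

**2a. The Quantum Ensemble:** Let $\Lambda$ be a set of $M$ sites, with annihilation operators $a_x$, occupation numbers $n_x$ and total number $N$. Absorb the inverse temperature and the chemical potential into

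$$H=\sum_{x,y}h_{xy}a_x^*a_y+\tfrac12\sum_{x,y}v_{xy}a_x^*a_y^*a_ya_x, \tag{1}$$

where $h$ is Hermitian and $v$ is real symmetric. Write $Z=\operatorname{Tr}e^{-H}$, $\rho=e^{-H}/Z$ and $\langle O\rangle=\operatorname{Tr}\rho O$.

For fields $\alpha\in\mathbb C^\Lambda$ put $\|\alpha\|=\max_x|\alpha_x|$, and for matrices put $\|h\|=\max_x\sum_y|h_{xy}|$. Fix any $B\ge1$. We always assume $0<g\le1$ and

$$\|h\|\le B,\qquad v_{xy}\ge0,\qquad v_{xx}\ge g,\qquad \|v\|\le Bg. \tag{2}$$

For the equivalence we also assume, with a small $\eta>0$, that at every site

$$h_{xx}-\sum_{y\ne x}|h_{xy}|\ge-\eta. \tag{3}$$

*Constants $c$, $C$ and those in $O(\cdot)$ depend only on $B$.*

The main example is the Bose–Hubbard model on a graph of bounded degree, in an arbitrary magnetic field. There $h$ is $\beta J$ times the nonnegative magnetic Laplacian, minus $\beta\mu$. Also $g=\beta U$, and (3) says $\beta\mu\le\eta$. This range includes positive $\mu$, where condensation is expected in three dimensions. No gap or decay of correlations is assumed.

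**2b. The Classical Entropy Function:** Werbos calls the logarithm of the classical equilibrium density the entropy function. His choice is $-E(\alpha)$, where $E$ is (1) with $a_x$ replaced by $\alpha_x$. It needs correcting. Put

$$w_x=v_{xx}+\sum_yv_{xy},\qquad k=h-\operatorname{diag}(w),\qquad e_0=\tfrac12\sum_xw_x-\operatorname{tr}h.$$

On $(\mathbb C^\Lambda)^{\otimes n}$ let $K_n=-\sum_ik_i+\sum_{i<j}v_{x_ix_j}$, where $k_i$ is $k$ acting on the $i$th factor. Define

$$\Xi(\alpha)=\sum_{n\ge0}\frac{(-1)^n}{n!}\langle\alpha^{\otimes n},e^{-K_n}\alpha^{\otimes n}\rangle,\qquad S(\alpha)=-\langle\alpha,\alpha\rangle-\log\Xi(\alpha). \tag{4}$$

The corrected entropy function is $-S$. To measure its locality, consider forms

$$P(\alpha)=\sum J(x_1,\dots,x_{2n})\,\bar\alpha_{x_1}\cdots\bar\alpha_{x_n}\alpha_{x_{n+1}}\cdots\alpha_{x_{2n}}.$$

Let $[P]$ be the largest value obtained by fixing one argument of the kernel and summing $|J|$ over the others.

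**Theorem 1.** *Assume (2). There is $\tau_1=\tau_1(B)>0$ such that $\Xi(\alpha)>0$ whenever $g\|\alpha\|^2\le\tau_1$. On that set $S=\sum_{n\ge1}S_n$, where $S_n$ is a real form of degree $2n$, and*

$$S_1=\langle\alpha,(e^k-1)\alpha\rangle,\qquad [S_n]\le C^ng^{n-1}, \tag{5}$$

$$|S(\alpha)-E(\alpha)|\le C\sum_x|\alpha_x|^2\left(g+\|h\|^2+g^2|\alpha_x|^4\right). \tag{6}$$

*If the norm bounds in (2) hold with weights $e^{\operatorname{dist}(x,y)}$ for some metric on $\Lambda$, then (5) holds with the weight $e^{\operatorname{diam}\{x_1,\dots,x_{2n}\}}$ on the kernel.*

**2c. The Equivalence:** Let $|\alpha\rangle$ be the normalized coherent state, and put

$$\operatorname{Op}(f)=\int f(\alpha)\,|\alpha\rangle\langle\alpha|\prod_x\frac{d^2\alpha_x}{\pi}.$$

Fix once and for all a smooth $\zeta:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $0<\tau\le e^{-3B}\tau_1$, set

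$$r=\sqrt{\tau/g},\qquad \psi=e^{k/2}\alpha,\qquad \chi=\prod_x\zeta(r-|\psi_x|),$$

$$R=e^{-e_0}\operatorname{Op}(\chi e^{-S}),\qquad \rho_{\rm cl}=R/\operatorname{Tr}R. \tag{7}$$

Since $\|k\|\le3B$, Theorem 1 applies on the support of $\chi$. So $\rho_{\rm cl}$ comes from a true probability density, proportional to $\chi e^{-S}$.

**Theorem 2.** *For every $B$ there are $\tau,\eta,g_0,c>0$ such that (2), (3) and $g\le g_0$ imply*

$$\tfrac12\|\rho-\rho_{\rm cl}\|_1\le Me^{-c/g}. \tag{8}$$

*When the right side is at most $1$, it also bounds $|\operatorname{Tr}R/Z-1|$.*

**2d. The Limit of the Equivalence:** Let $\Delta$ be the infimum of $\frac12\|\rho-\rho'\|_1$ over *all* probability mixtures $\rho'$ of coherent states. This is Hillery's nonclassical distance [9], up to normalization.

**Theorem 3.** *Assume only (2). Then*

$$\Delta\ge1-e^{C/g}M^{-1/5}\qquad\text{and}\qquad\Delta\ge\min\left(\tfrac12,\;Me^{-C/g}\right). \tag{9}$$

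In particular, the exact equivalence of [1] fails for every such system, whichever classical ensemble is used.

Theorems 2 and 3 together locate the breakdown. If $g\log M\le c/2$, then $\Delta\le e^{-c/(2g)}$. If $g\log M\ge10C$, then $\Delta\ge1-M^{-1/10}$. For the Bose–Hubbard model, within these hypotheses, the dividing temperature is of order $U\log M$.

**2e. Devices and Correlations:** Under the hypotheses of Theorem 2, the outcome probabilities of any measurement agree in $\rho$ and $\rho_{\rm cl}$ within $Me^{-c/g}$. Since coherent states are products, $\rho$ is equally close to a fully separable state. Normal-ordered correlation functions also agree with classical moments:

$$\left|\langle a^*_{x_1}\cdots a^*_{x_j}a_{y_1}\cdots a_{y_j}\rangle-\mathbb E_{\rm cl}\,\bar\alpha_{x_1}\cdots\bar\alpha_{x_j}\alpha_{y_1}\cdots\alpha_{y_j}\right|\le C_j\left(\frac Mg\right)^j\left(Me^{-c/g}\right)^{1/2}. \tag{10}$$

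**2f. Scope:** Some upper bound on $\beta\mu$ is necessary. The best constants, and the continuum case, remain open.

## 3. Derivation of Points 2b–2f

### 3a. The Entropy Function (2b): A Gas of Paths With Negative Activity

The series for $\Xi$ converges everywhere, because $K_n\ge-3Bn$. It is real because $K_n$ is Hermitian. We read it as the partition function of a repulsive gas of paths, in the manner of Ginibre [10].

A path $\omega:[0,1]\to\Lambda$ is specified by jump times $t_1<\dots<t_m$ and sites $x_0,\dots,x_m$, where $m\ge0$ and consecutive sites may coincide. Give it the complex weight

$$\nu(d\omega)=k_{x_mx_{m-1}}\cdots k_{x_1x_0}\,dt_1\cdots dt_m.$$

Splitting the path at time $t$ shows that $|\nu|\{\omega(t)=x\}\le e^{\|k\|}$. The pair energy $V(\omega,\omega')=\int_0^1v_{\omega(t)\omega'(t)}\,dt$ therefore satisfies

$$0\le V\le Bg,\qquad\int V(\omega,\omega')\,|\nu|(d\omega')\le Bg\,e^{\|k\|}. \tag{11}$$

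Expand $e^{-K_n}$ in its Dyson series in $\sum_ik_i$. With the activity $z(d\omega)=-\bar\alpha_{\omega(1)}\alpha_{\omega(0)}\nu(d\omega)$ and $V_{ij}=V(\omega_i,\omega_j)$, this gives

$$\Xi=\sum_n\frac1{n!}\int e^{-\sum_{i<j}V_{ij}}\prod_iz(d\omega_i).$$

Mayer's identity of formal power series now reads

$$\log\Xi=\sum_{n\ge1}\frac1{n!}\int\sum_{\mathcal G}\prod_{ij\in\mathcal G}(e^{-V_{ij}}-1)\prod_iz(d\omega_i), \tag{12}$$

where $\mathcal G$ runs over the connected graphs on $\{1,\dots,n\}$. The first term gives $S_1$, and for $n\ge2$ the $n$th term is $-S_n$. These terms are real, since they are the homogeneous parts of the logarithm of a real series.

Penrose's tree inequality [11] states that, when all $V_{ij}\ge0$, the sum over connected graphs has modulus at most $\sum_{\text{trees}}\prod_{ij}(1-e^{-V_{ij}})$. Bound each factor by $V_{ij}$. Fix one endpoint of one path, root the tree at that path, and integrate out the leaves by (11). There are $n^{n-2}$ trees, so

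$$[S_n]\le\frac{n^{n-2}}{n!}e^{n\|k\|}(Bg)^{n-1}\qquad(n\ge2).$$

This proves (5). With that constant $C$, take $\tau_1=1/(2C)$. Then (12) converges absolutely for $g\|\alpha\|^2\le\tau_1$, and so $\Xi>0$ there.

For the weighted statement, the diameter of the set of endpoints is at most the total length of all jumps and all interaction lines of the tree. The same estimate therefore applies with weighted norms.

We need $S_2$ more precisely. Since $|1-e^{-V}-V|\le BgV$,

$$[S_2-Q]\le Cg^2,\qquad Q=\frac12\int_0^1\sum_{x,y}v_{xy}\varrho_x(t)\varrho_y(t)\,dt,\qquad\varrho_x(t)=\overline{(e^{(1-t)k}\alpha)_x}\,(e^{tk}\alpha)_x. \tag{13}$$

Similar quartic terms and kernel norms occur in the complex effective actions of Balaban, Feldman, Knörrer and Trubowitz [12].

Three elementary facts about a form $P$ of degree $2n$ will be used.

- (i) $|P(\alpha)|\le[P]\sum_x|\alpha_x|^{2n}$, by the arithmetic–geometric mean inequality.
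- (ii) Each first derivative is at most $2n[P]\|\alpha\|^{2n-1}$. Each absolute row sum of the Hessian is at most $4n^2[P]\|\alpha\|^{2n-2}$.
- (iii) Inserting a Hermitian matrix in one argument multiplies $[P]$ by at most the norm of that matrix.

Now $\|e^k-1-h\|\le C(g+\|h\|^2)$. By (13) and (iii), $S_2$ differs from the quartic part of $E$ by a form of norm at most $Cg(g+\|h\|)$. By (i), the terms with $n\ge3$ sum to at most $Cg^2\sum_x|\alpha_x|^6$ in modulus. Applying (i) to the first two differences gives (6). This proves Theorem 1. ∎

### 3b. Large Fields (2c): Changing One Site Lowers the Action

Write $A(\psi)=S(e^{-k/2}\psi)$ on the polydisc $\mathbb D=\{\|\psi\|\le r\}$.

**Lemma 1.** *Let $\tau$ be small enough, depending only on $B$. Assume (2) and (3), with $\eta=\tau^2$ and $g\le\tau^2$. If $r/2\le\|\psi\|\le r$, there is $\psi'\in\mathbb D$, differing from $\psi$ at one site, with*

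$$A(\psi')\le A(\psi)-\tau^5/g.$$

*Proof.* Constants in this proof are independent of $\tau$. Products of vectors are taken site by site.

Let $G=\partial A/\partial\bar\psi$. By (5), (ii) and (iii), on $\mathbb D$ we have $\|G\|\le Cr$, and $G$ is Lipschitz in $\|\cdot\|$ with a constant $L=L(B)\ge1$. Put $h_0=h+\eta$, so that $\|k-h_0\|\le C\tau^2$. Since $gr^2=\tau$, equations (5) and (13) give

$$G(\psi)=(1-e^{-h_0})\psi+\mathcal N(\psi)+O(\tau^2r), \tag{14}$$

$$\mathcal N(\psi)=\int_{-1/2}^{1/2}e^{-tk}\left[v\big(\overline{e^{-tk}\psi}\;e^{tk}\psi\big)\cdot e^{tk}\psi\right]dt=O(\tau r).$$

With $b=B+1$, assumption (3) gives $\|b-h_0\|\le b$. This has two consequences. First, $\|e^{-h_0}\|\le1$, which yields a maximum principle:

$$|\varphi_x|=\|\varphi\|\quad\Longrightarrow\quad\operatorname{Re}\,\bar\varphi_x\big((1-e^{-h_0})\varphi\big)_x\ge0. \tag{15}$$

Second, consider

$$f_0(z)=\int_{-1/2}^{1/2}e^{-tz}dt,\qquad f_1(z)=\frac z{1-e^{-z}},\qquad f_2(z)=\frac{f_0(z)-1}{1-e^{-z}}.$$

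All three are holomorphic in the disc $|z-b|<\sqrt{b^2+4\pi^2}$. Their Taylor series at $b$ therefore show that $\|f_i(h_0)\|\le C$.

Now let $\varphi_x$ be the point of the closed disc of radius $r$ nearest to $\psi_x-G_x(\psi)/L$, and put $\xi=\varphi-\psi$. Then

$$G_x(\psi)+\lambda_x\varphi_x=-L\xi_x, \tag{16}$$

where $\lambda_x\ge0$, and $\lambda_x=0$ unless $|\varphi_x|=r$. In the latter case $\operatorname{Re}\bar\xi_x\varphi_x\ge0$. So replacing $\psi_x$ by $\varphi_x$ at the single site $x$ changes $A$ by at most

$$2\operatorname{Re}\bar\xi_xG_x(\psi)+L|\xi_x|^2\le-L|\xi_x|^2.$$

It suffices to prove $\|\xi\|>\tau^2r$.

Suppose not. Then (14), (16) and the Lipschitz bound give

$$(1-e^{-h_0})\varphi+\mathcal N(\varphi)+\lambda\varphi=O(\tau^2r). \tag{17}$$

At any site with $\lambda_x>0$, (15) applies and shows that $\lambda_x=O(\tau)$. Hence $(1-e^{-h_0})\varphi=O(\tau r)$. Applying $f_1(h_0)$ gives $h_0\varphi=O(\tau r)$, and so $e^{tk}\varphi=\varphi+O(\tau r)$ for $|t|\le1/2$. Therefore

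$$\mathcal N(\varphi)=f_0(h_0)(u\varphi)+O(\tau^2r),\qquad u_x=\sum_yv_{xy}|\varphi_y|^2,$$

where $g|\varphi_x|^2\le u_x\le B\tau$.

Put $\varphi'=\varphi+f_2(h_0)(u\varphi)=\varphi+O(\tau r)$. Equation (17) becomes

$$(1-e^{-h_0})\varphi'+(u+\lambda)\varphi'=O(\tau^2r).$$

Choose $x$ where $|\varphi'_x|$ is largest. For small $\tau$, both $|\varphi'_x|$ and $|\varphi_x|$ are at least $r/3$. By (15),

$$\tau r/27\le u_x|\varphi'_x|\le C\tau^2r.$$

This is false for small $\tau$. ∎

We turn this into an operator estimate. Let $\|\cdot\|_p$ be the Schatten norm, and define

$$\tilde\chi=\mathbf 1\{r-1\le\|\psi\|\le r\}\;\max_{x,y}\prod_{z\notin\{x,y\}}\zeta(r-|\psi_z|).$$

This function will dominate the derivatives of $\chi$.

**Lemma 2.** *Fix $\tau$ and assume the hypotheses of Lemma 1 on $H$. For $g$ small enough in terms of $B$ and $\tau$, and all $p\ge1$,*

$$\|\operatorname{Op}(\tilde\chi e^{-S})\|_p\le CM^3r^6e^{-\tau^5/(2g)}\,\|\operatorname{Op}(\chi e^{-S})\|_p.$$

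*Proof.* We may assume $r\ge2$. Let $\mathcal T$ be the set of vectors with at most three nonzero entries, each in $\mathbb Z+i\mathbb Z$ and of modulus at most $2r$. It has at most $CM^3r^6$ elements.

Suppose $\tilde\chi(\psi)>0$, and let $x,y$ attain the maximum. Take $\psi'$ from Lemma 1, with the change made at site $z$. At each of $x,y,z$, move the entry of $\psi'$ by at most $2$ into the disc of radius $r-2$. Then move it by at most $1$, so that it differs from the entry of $\psi$ by an element of $\mathbb Z+i\mathbb Z$.

The result is $\psi+\xi$ with $\xi\in\mathcal T$. Its cutoff factors at $x,y,z$ equal $1$ and the others are unchanged, so $\chi(\psi+\xi)\ge\tilde\chi(\psi)$. The extra moves raise $A$ by at most $Cr$, which is at most $\tau^5/(2g)$ for small $g$. Hence, everywhere,

$$(\tilde\chi e^{-A})(\psi)\le e^{-\tau^5/(2g)}\sum_{\xi\in\mathcal T}(\chi e^{-A})(\psi+\xi).$$

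The map $\operatorname{Op}$ preserves order, and Schatten norms are monotone on positive operators. Translating $f$ conjugates $\operatorname{Op}(f)$ by a unitary displacement operator, which leaves its norm unchanged. The triangle inequality finishes the proof. ∎

### 3c. The Classical and Quantum Ensembles (2c): Proof of the Equivalence

For $0<s\le1$, the operator $sH$ satisfies (2) and (3) with $sg$ in place of $g$. Mark the objects built from $sH$ by a subscript $s$. In particular $r_s=\sqrt{\tau/(sg)}$, so the cutoff recedes as $s\to0$. We show that $R_s$ nearly solves the equation satisfied by $e^{-sH}$.

**The equation.** Write $\partial_x=\partial/\partial\alpha_x$. On $e^{\langle\alpha,\alpha\rangle}|\alpha\rangle\langle\alpha|$, left multiplication by $a_x$ acts as $\alpha_x$, and left multiplication by $a_x^*$ acts as $\partial_x$. For smooth $f$ of compact support, integration by parts gives

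$$H\operatorname{Op}(e^{\langle\alpha,\alpha\rangle}f)=\operatorname{Op}(e^{\langle\alpha,\alpha\rangle}\mathcal Lf),$$

$$\mathcal Lf=-\sum h_{xy}\partial_x(\alpha_yf)+\tfrac12\sum v_{xy}\partial_x\partial_y(\alpha_x\alpha_yf).$$

This is the one-sided form of the equation in [7]. Moving the derivatives to the right,

$$\mathcal L=e_0-\sum k_{xy}\alpha_y\partial_x+\tfrac12\sum v_{xy}\alpha_x\alpha_y\partial_x\partial_y.$$

It follows that $(\mathcal L-e_0)\alpha^{\otimes n}=K_n\alpha^{\otimes n}$. So $F_s=e^{-se_0}\Xi_s$ satisfies $(\partial_s+\mathcal L)F_s=0$ exactly. Termwise differentiation is allowed because $-3Bn\le K_n\le Cn^2$.

Since $R_s=\operatorname{Op}(e^{\langle\alpha,\alpha\rangle}\chi_sF_s)$, we obtain

$$(\partial_s+H)R_s=\operatorname{Op}(d_s), \tag{18}$$

$$d_s=e^{\langle\alpha,\alpha\rangle}\Big[F_s(\partial_s+\mathcal L-e_0)\chi_s+\sum v_{xy}\alpha_x\alpha_y(\partial_x\chi_s)(\partial_yF_s)\Big].$$

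**The defect.** On the support of $\chi_s$ we have $\|\alpha\|\le Cr_s$ and, by (ii), $|\partial_yF_s|\le Cr_sF_s$. The product rule gives

$$|\partial_s\chi_s|\le CMr_ss^{-1}\tilde\chi_s,\qquad|\partial_x\chi_s|\le CM\tilde\chi_s,\qquad|\partial_x\partial_y\chi_s|\le CM^2\tilde\chi_s.$$

Using $gr_s^2=\tau/s$, we get

$$|d_s|\le CM^3r_ss^{-1}\,\tilde\chi_s\,e^{-se_0-S_s}.$$

Split $d_s$ into the positive and negative parts of its real and imaginary parts, and apply Lemma 2 to $sH$. For every $p\ge1$,

$$\|\operatorname{Op}(d_s)\|_p\le CM^6r_s^7s^{-1}e^{-\tau^5/(2sg)}\|R_s\|_p\le\delta\|R_s\|_p,\qquad\delta=M^6e^{-\tau^5/(3g)}. \tag{19}$$

The last step holds for all $s$ once $g_0$ is small, because $r_s^7s^{-1}\le(sg)^{-9/2}$.

**The initial condition.** Apply (6) to $sH$. On the support of $\chi_s$,

$$S_s\ge-Cs\sum_x|\alpha_x|^2+\left(\tfrac12-C\tau\right)sg\sum_x|\alpha_x|^4\ge-CM/g,$$

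provided $C\tau\le1/2$. This is the last condition on $\tau$. We fix $\tau$ first, then $\eta=\tau^2$, and then $g_0$.

Thus the symbols $e^{\langle\alpha,\alpha\rangle}\chi_sF_s$ are bounded uniformly in $s$. They tend to $1$ pointwise as $s\to0$, and $\operatorname{Op}(1)=1$. By dominated convergence, $R_s\to1$ weakly.

The supports have volume proportional to $s^{-M}$, up to a bounded factor. So $\|R_s\|_\infty\le K$ and $\|R_s\|_1\le Ks^{-M}$, for some $K$ which depends on $H$ but not on $s$. Hence $\|R_s\|_{1/s}\le Ks^{-Ms}$, and

$$y(s)=Z^{-s}\|R_s\|_{1/s}$$

is bounded on $(0,1]$. The value of $K$ plays no further role.

**Integration.** Take matrix elements of (18) between eigenvectors of $H$ and integrate. This gives

$$R_s=e^{-sH}+\int_0^se^{-(s-t)H}\operatorname{Op}(d_t)\,dt. \tag{20}$$

Now $\|e^{-tH}\|_{1/t}=Z^t$. Hölder's inequality for Schatten norms and (19) yield

$$\|e^{-(s-t)H}\operatorname{Op}(d_t)\|_{1/s}\le Z^{s-t}\,\delta\,\|R_t\|_{1/t}=Z^s\,\delta\,y(t).$$

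The powers of $Z$ match exactly, so no factor exponential in the volume is lost. By (20), $y(s)\le1+\delta\int_0^sy(t)\,dt$, and Gronwall's inequality gives $y(s)\le e^{\delta s}$. Using (20) again at $s=1$,

$$\|R-e^{-H}\|_1\le Z(e^\delta-1).$$

Both $|\operatorname{Tr}R/Z-1|$ and $\frac12\|\rho-\rho_{\rm cl}\|_1$ are therefore at most $e^\delta-1$.

Put $c=\tau^5/21$, and decrease $g_0$ so that $e^{c/g_0}\ge2$. If $M>e^{c/g}$, then (8) is trivial. Otherwise $\delta=M^6e^{-7c/g}\le Me^{-2c/g}\le1$, so $e^\delta-1\le2\delta\le Me^{-c/g}$. This proves Theorem 2. ∎

### 3d. Counting Statistics (2d): Why No Classical Ensemble Does Better

We show that $\rho$ has many moderately occupied sites, but too few very highly occupied sites to be a mixture of Poisson distributions. Only (2) is assumed here. Let $\mathbb P$ be the law of the occupation numbers in $\rho$.

Three tools are needed. First, $H\ge-BN+\frac g2\sum_xn_x(n_x-1)$ and $Z\ge1$, so

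$$\langle e^N\rangle\le\Big(\sum_{n\ge0}e^{(B+1)n-gn(n-1)/2}\Big)^M\le e^{CM/g}. \tag{21}$$

This also makes all the sums below absolutely convergent.

Second, we use the energy–entropy inequality [13], for bounded $X\ne0$ changing $N$ by a fixed amount:

$$\langle X^*[H,X]\rangle\ge\langle X^*X\rangle\log\frac{\langle X^*X\rangle}{\langle XX^*\rangle}. \tag{22}$$

In an eigenbasis of $H$, this is Jensen's inequality for $e^{-(E_i-E_j)}$ with weights proportional to $e^{-E_j}|X_{ij}|^2$.

Third, suppose $O$ sends each occupation vector $|\mathbf n\rangle$ to $o(\mathbf n)|\mathbf n'\rangle$. Positivity of $\rho$ gives

$$|\langle O\rangle|\le\sum_{\mathbf n}|o(\mathbf n)|\sqrt{\mathbb P(\mathbf n)\mathbb P(\mathbf n')}. \tag{23}$$

Volume-independent moment bounds of exponential type are known at high temperature [14]. We need a tail which falls faster than a Poisson tail.

**Lemma 3.** *For every site $x$ and every $n\ge1$,*

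$$\mathbb P(n_x\ge n)\le\left(\frac{200B}{gn}\right)^{2n}.$$

*Proof.* The claim is trivial for $n<n_0=\lceil96B/g\rceil$, so let $n\ge n_0$. Put $m_n=\max_x\langle n_x\mathbf 1(n_x\ge n)\rangle$, and let $x$ attain this maximum. It suffices to bound $m_n$.

Let $\Gamma$ be the isometry which adds $n$ to $n_x$. Put $\Pi=\Gamma\Gamma^*=\mathbf 1(n_x\ge n)$ and $q=\langle\Pi\rangle\le m_n/n$. Equation (22) with $X=\Gamma^*$ gives

$$\langle\Pi H-\Gamma H\Gamma^*\rangle\le q\log(1/q)\le\frac{gn}{16}m_n+e^{-gn^2/16}.$$

Here we used $q\log(1/q)\le tq+e^{-t}$ with $t=gn^2/16$.

Write $H=H_0+H_1$, where $H_1$ is the hopping between $x$ and the other sites. On the subspace $n_x=j\ge n$,

$$\Pi H_0-\Gamma H_0\Gamma^*=nh_{xx}+\tfrac12v_{xx}n(2j-n-1)+n\sum_{y\ne x}v_{xy}n_y\ge\left(\frac{gn}4-B\right)j.$$

This difference vanishes when $n_x<n$.

For each $y\ne x$, the operator $\Pi H_1-\Gamma H_1\Gamma^*$ has four terms. Each connects $(n_x,n_y)=(j-1,l)$ with $(j,l-1)$, in one direction, and only for $j\ge n$. Its matrix element is at most $|h_{xy}|\sqrt{jl}$ in modulus. Also

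$$n_y\mathbf 1(n_x\ge n-1)\le n_x\mathbf 1(n_x\ge n-1)+n_y\mathbf 1(n_y\ge n-1).$$

By (23) and Cauchy–Schwarz, each term contributes at most $|h_{xy}|\sqrt{2m_nm_{n-1}}$. Since $gn\ge16B$, these estimates combine to

$$\frac{gn}8m_n\le e^{-gn^2/16}+6B\sqrt{m_nm_{n-1}}.$$

The last term is at most $\frac{gn}{16}m_n+\frac{144B^2}{gn}m_{n-1}$. Hence

$$m_n\le e^{-gn^2/16}+\left(\frac{48B}{gn}\right)^2m_{n-1}. \tag{24}$$

Since $m_{n_0-1}\le m_{n_0}+n_0$, equation (24) gives $m_{n_0}\le n_0\le4^{n_0}$. This is at most $(200B/(gn_0))^{2n_0}$, because $gn_0\le97B$.

The bound $m_n\le(200B/(gn))^{2n}$ now follows by induction. The first term of (24) is at most $(32/(gn))^{2n}$, which is less than half of that bound. The second is at most $(48e/200)^2<1/2$ times that bound. ∎

**Lemma 4.** *Let $\ell=\lceil1/g\rceil$, and let $Y$ be the number of sites with $n_x\ge\ell$. There is $C_1=C_1(B)>0$ such that, with $\sigma=e^{-C_1/g}$,*

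$$\mathbb P(Y\le\sigma M/2)\le e^{-\sigma\sqrt M/2}.$$

*Proof.* For $0\le\theta\le M^{-1/2}$, put $\Phi=e^{-\theta Y/2}$ and $\langle O\rangle_\theta=\langle\Phi O\Phi\rangle/\langle\Phi^2\rangle$. By Jensen's inequality and (21),

$$\langle N\rangle_\theta\le\log\langle e^N\rangle_\theta\le\theta M+\log\langle e^N\rangle\le CM/g. \tag{25}$$

Fix $x$. Let $\Gamma$ add $\ell$ to $n_x$, and put $\Pi_x=\Gamma\Gamma^*$. Take $X=\Gamma\Phi$ in (22). Then $X^*X=\Phi^2$ and $XX^*\le e\,\Phi^2\Pi_x$, so

$$-\log\langle\Pi_x\rangle_\theta\le1+\langle\Gamma^*H\Gamma-H\rangle_\theta+\frac{\langle\Phi H\Phi-\Phi^2H\rangle}{\langle\Phi^2\rangle}. \tag{26}$$

Because $\rho$ commutes with $H$, the last numerator equals $-\frac12\langle[\Phi,[\Phi,H]]\rangle$. One hop changes $Y$ by at most $1$, so across a hop

$$(\Phi(\mathbf n)-\Phi(\mathbf n'))^2\le\theta^2\Phi(\mathbf n)\Phi(\mathbf n').$$

By (23) and Cauchy–Schwarz, the last term of (26) is at most $\theta^2B\langle N\rangle_\theta\le C/g$.

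With $H_0$ and $H_1$ as before,

$$\Gamma^*H_0\Gamma-H_0=\ell h_{xx}+\tfrac12v_{xx}\ell(\ell-1)+\ell\sum_yv_{xy}n_y.$$

The operator $\Gamma^*a_x^*\Gamma-a_x^*$ is a shift with weights $\sqrt{j+\ell+1}-\sqrt{j+1}\le\sqrt\ell$. Therefore

$$|\langle\Gamma^*H_1\Gamma-H_1\rangle_\theta|\le\sum_y|h_{xy}|\,(\ell+\langle n_y\rangle_\theta).$$

Average (26) over $x$, using (25) and $\ell\le2/g$. The average of the right side is at most $C_1/g$. By Jensen's inequality, $\langle Y\rangle_\theta\ge\sigma M$.

Finally, $\frac d{d\theta}\log\langle e^{-\theta Y}\rangle=-\langle Y\rangle_\theta$. Hence $\langle e^{-Y/\sqrt M}\rangle\le e^{-\sigma\sqrt M}$, and Markov's inequality gives the claim. ∎

*Proof of Theorem 3.* For an integer $n$ to be chosen, consider the event

$$\mathcal E=\{Y>\sigma M/2\text{ and }n_x<n\text{ for all }x\}.$$

In a coherent state the $n_x$ are independent Poisson variables with means $|\alpha_x|^2$. Put $\gamma=e^{-C_1}/(8e)$, and call a site heavy if $|\alpha_x|^2\ge\gamma/g$.

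At a site which is not heavy, the probability that $n_x\ge\ell$ is at most $|\alpha_x|^{2\ell}/\ell!\le(e\gamma)^\ell\le\sigma/8$. At a heavy site, the probability that $n_x\ge n$ is at least

$$\kappa=e^{-1/g}\left(\frac{\gamma}{gn}\right)^n.$$

If at most $\sigma M/4$ sites are heavy, $\mathcal E$ requires the other sites to contribute more than $\sigma M/4$ to $Y$. Their contribution has mean and variance at most $\sigma M/8$, so Chebyshev's inequality bounds the probability by $8/(\sigma M)$. If more sites are heavy, the probability is at most $e^{-\kappa\sigma M/4}$.

So $\mathcal E$ has probability at most $8/(\kappa\sigma M)$ in every coherent state, and hence in every mixture of them. With Lemmas 3 and 4,

$$\Delta\ge1-\frac2{\sigma\sqrt M}-M\left(\frac{200B}{gn}\right)^{2n}-\frac8{\kappa\sigma M}. \tag{27}$$

Put $W_n=(gn)^n$. There is $C_2=C_2(B)\ge10$ such that $g(n-1)\ge C_2$ implies

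$$\left(\frac{200B}{gn}\right)^{2n}\le W_n^{-9/5},\qquad\left(\frac{gn}\gamma\right)^n\le W_{n-1}^{6/5}.$$

For the second inequality, note that $n\le1.1(n-1)$ and that $gn/\gamma\le(g(n-1))^{1.05}$ when $C_2$ is large.

Let $n_1=\lceil C_2/g\rceil$, so that $W_{n_1}\le e^{C/g}$. If $M^{2/3}<W_{n_1}$, the first bound in (9) is trivial for large $C$. Otherwise choose $n>n_1$ with $W_{n-1}\le M^{2/3}<W_n$. Then $1/\kappa\le e^{1/g}M^{4/5}$, and each of the three error terms in (27) is at most $e^{C/g}M^{-1/5}$. Enlarging $C$ proves the first bound.

For the second bound, let $M_*=(2e^{C/g})^5$. The first bound gives $\Delta\ge1/2$ when $M\ge M_*$. If $M<M_*$, take $j=\lceil M_*/M\rceil$ uncoupled copies of the system. Their union satisfies (2) with the same $B$ and $g$, so its nonclassical distance is at least $1/2$.

That distance is also at most $j\Delta$, since trace distance is subadditive on tensor products and a product of coherent mixtures is a coherent mixture. Hence $\Delta\ge M/(4M_*)$. Enlarging $C$ completes the proof. ∎

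### 3e. Devices and Correlations (2e)

The statements about measurements and separability follow directly from (8). To prove (10), note that $\chi$ and $S$ are invariant under a global change of phase. So $\rho_{\rm cl}$, like $\rho$, commutes with $N$. It also satisfies (21), because $\langle\alpha|e^N|\alpha\rangle=e^{(e-1)\langle\alpha,\alpha\rangle}$ and $\langle\alpha,\alpha\rangle\le CM/g$ on the support of $\chi$. In both states the mean of $N^{2j}$ is therefore at most $C_j(M/g)^{2j}$.

Let $D_n$ be the trace norm of $\rho-\rho_{\rm cl}$ on the $n$-particle sector. The monomial in (10) has norm at most $n^j$ there, and its mean in $\rho_{\rm cl}$ is the classical moment. So the left side of (10) is at most

$$\sum_nn^jD_n\le\Big(\sum_nD_n\Big)^{1/2}\Big(\sum_nn^{2j}D_n\Big)^{1/2}.$$

Equation (8) bounds the first factor and the moment estimates bound the second. ∎

None of this supports the further suggestion in [1] that spatial correlations allow work to be drawn from a single equilibrium system. For a unitary $\mathcal U$, the quantity $\operatorname{Tr}H(\mathcal U\rho\,\mathcal U^*-\rho)$ is a relative entropy, and so is nonnegative whatever the correlations. This is the known passivity of Gibbs states [15].

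### 3f. How Much Further (2f)?

The constant $\eta$ in (3) cannot be arbitrary. Take one site with $h=-2$ and $v=g$, and let $g\to0$. The occupation number is then asymptotically normal, with mean $2/g$ and variance $1/g$. A Poisson variable with that mean has twice the variance. The event $|n-2/g|\le g^{-1/2}$ therefore keeps $\Delta$ away from zero. This agrees with the condition $\beta\mu<1$ found for low-energy Bogoliubov modes in [7].

Several questions are left open. The proofs do not give the best $\eta$, and the constants $c$ and $C$ in (8) and (9) do not match. The constants also depend on $B$, which diverges as the lattice spacing goes to zero, so no continuum limit is claimed. Finally, the path expansion uses conservation of particle number. Relativistic fields with a $\varphi^4$ interaction would need a different construction.

## References

[1] P. J. Werbos, Order from chaos: a reconsideration of fundamental principles, arXiv preprint (November 2004).

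[2] R. J. Glauber, Phys. Rev. 131, 2766 (1963); E. C. G. Sudarshan, Phys. Rev. Lett. 10, 277 (1963).

[3] M. Lewin, P. T. Nam and N. Rougerie, Derivation of nonlinear Gibbs measures from many-body quantum mechanics, arXiv:1410.0335; Classical field theory limit of many-body quantum Gibbs states in 2D and 3D, arXiv:1810.08370.

[4] J. Fröhlich, A. Knowles, B. Schlein and V. Sohinger, The mean-field limit of quantum Bose gases at positive temperature, J. Amer. Math. Soc. 35, 955 (2022).

[5] Z. Ammari, S. Farhat and S. Petrat, Expansion of the many-body quantum Gibbs state of the Bose–Hubbard model on a finite graph, arXiv:2405.04055.

[6] A. Deuchert, M. Napiórkowski and B. Ruba, Random field approximation and local counting statistics for the weakly interacting thermal Bose gas, arXiv:2609.12804. This builds on A. Deuchert, P. T. Nam and M. Napiórkowski, arXiv:2501.19396.

[7] L. Giorgetti, I. Carusotto and Y. Castin, A semi-classical field method for the equilibrium Bose gas and application to thermal vortices in two dimensions, arXiv:0705.1226.

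[8] A. Bakshi, A. Liu, A. Moitra and E. Tang, High-temperature Gibbs states are unentangled and efficiently preparable, FOCS 2024; H. Putterman, A. Zlokapa and J. Cotler, When quantum thermal states look classical, arXiv:2607.28536.

[9] M. Hillery, Nonclassical distance in quantum optics, Phys. Rev. A 35, 725 (1987).

[10] J. Ginibre, Reduced density matrices of quantum gases I, J. Math. Phys. 6, 238 (1965).

[11] O. Penrose, Convergence of fugacity expansions for classical systems, in T. A. Bak (ed.), *Statistical Mechanics: Foundations and Applications*, Benjamin (1967).

[12] T. Balaban, J. Feldman, H. Knörrer and E. Trubowitz, The temporal ultraviolet limit for complex bosonic many-body models, Ann. Henri Poincaré 11, 151 (2010).

[13] G. Roepstorff, Commun. Math. Phys. 46, 253 (1976); H. Araki and G. L. Sewell, Commun. Math. Phys. 52, 103 (1977).

[14] X.-H. Tong, T. Kuwahara and Z. Gong, Clustering theorem for Bose–Hubbard class Gibbs states, arXiv:2411.10759; X.-H. Tong and T. Kuwahara, arXiv:2509.25572.

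[15] W. Pusz and S. L. Woronowicz, Passive states and KMS states for general quantum systems, Commun. Math. Phys. 58, 273 (1978).
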